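# Binding and dissociation of the two-breather molecule of the Sine-Gordon–Born–Infeld equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear wave equation that unites the Sine-Gordon and Born–Infeld equations is considered for waves of small amplitude ε. Solutions in the form of a two-breather molecule are constructed with a proved error O(ε²) for times up to Tε⁻³, where T is arbitrary. This exceeds the time scale of the nonlinear Schrödinger approximation by a factor of order 1/ε. The two breathers interact through a potential proportional to the mean square of the current flowing between them. The potential is proved to be strictly monotone in the distance for every pair of unequal amplitudes. Its sign is fixed by one explicit polynomial Λ in the coefficients of the equation and the carrier wave number. The molecule is bound and vibrates if Λ > 0, and it dissociates if Λ < 0. For the Sine-Gordon equation Λ = 0. No Hamiltonian structure is assumed.

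*Keywords:* Two-breather molecule, Born–Infeld equation, Sine-Gordon equation, nonlinear Klein–Gordon equation, normal form.

## I. Introduction

Two breathers that overlap and travel together are called a breather molecule. Such a pair is really bound only if a restoring force appears when one breather is displaced. We determine this force for the equation

$$
U_{tt}-CU_{zz}=-\alpha_0^2F(U)-AU_t^2U_{zz}-\sigma U_z^2U_{tt}+BU_tU_zU_{tz},\tag{1}
$$

where $C>0$, $\alpha_0>0$, and $F$ is smooth and odd, with

$$
F(U)=U-\tfrac16U^3+\tfrac{\lambda}{120}U^5+O(U^7).
$$

For $F=\sin U$, so that $\lambda=1$, this is the equation introduced by Adamashvili [1]. Its cubic truncation has $\lambda=0$. Rescaling $t$ and $z$ gives $C=\alpha_0=1$ and multiplies $A,B,\sigma$ by $\alpha_0^2/C$. We use these units throughout.

In Ref. [1], and later in Ref. [2], a two-breather molecule of Eq. (1) was derived by a formal third-order expansion. Its components have a common envelope and wave numbers $k\pm Q_\pm+k_\pm$, and it is assumed that $|k_\pm|\ll Q_\pm\ll k$. No error bound or time of validity is given.

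This ordering also meets an obstacle. With $\omega(k)=\sqrt{1+k^2}$, Eqs. (22) and (25) of Ref. [1] imply

$$
\omega''(k-Q_-)\,k_--\omega''(k+Q_+)\,k_+=\omega'(k+Q_+)-\omega'(k-Q_-).
$$

Hence $|k_+|+|k_-|$ is at least of order $Q_++Q_-$. We therefore build the molecule on one carrier, from the two-soliton solution of the nonlinear Schrödinger (NLS) equation [3, 4].

The binding energy of that solution is zero, so higher-order terms decide its fate. The closest earlier work on this question is by Besley, Miller and Akhmediev [5]. They formally derived Newton equations for overlapping solitons of a perturbed NLS equation, and found attraction or repulsion according to the sign of a quintic term; see also Ref. [6]. For semilinear wave equations, modulated oscillons have been compared numerically with two-breather solutions [7], and the force between distant oscillons has been calculated formally [8].

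The standard justification theorems for the NLS approximation cover times $O(\varepsilon^{-2})$ [9, 10], which are too short for the binding force to act. Longer times have been reached for single pulses [11] and for small NLS data on a torus [12].

The purpose of this work is to justify the two-breather molecule of Eq. (1) on the time scale $\varepsilon^{-3}$ and to decide when it is bound. Fix a real carrier wave number $k$ and put

$$
\omega=\sqrt{1+k^2},\qquad \delta=A+\sigma-B,\qquad g=\tfrac12+\delta\omega^2k^2 .
$$

Our only condition on $A,B,\sigma,k$ is the focusing condition $g>0$. The deciding quantity is

$$
\boxed{\Lambda=\frac{1-\lambda}{6}+\delta\omega^2k^2+2\omega^2k^2(A-\sigma)\big[\delta(\omega^2+k^2)+\sigma-A\big]-g\,(B+A\omega^2-\sigma k^2).}\tag{2}
$$

We also write

$$
\nu=2/g,\qquad \Gamma=\tfrac23\nu^2\Lambda .
$$

Section II carries the reduction to fifth order in the amplitude. Section III proves that it remains valid up to times $T\varepsilon^{-3}$. Section IV studies the interaction potential. Section V gives the molecule and the binding criterion, and Section VI discusses special cases.

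## II. The perturbative reduction to fifth order

We pass to the rest frame of the pulse by setting

$$
s=\omega t-kz,\qquad x=\varepsilon(\omega z-kt),\qquad U=\varepsilon u(s,x),\qquad \tau=\tfrac12\varepsilon^2s,
$$

$$
p=u_s,\qquad q=\varepsilon u_x,\qquad w=\frac{u+ip}{2\sqrt\nu}.
$$

Equation (1) becomes exactly

$$
(1+\varepsilon^2g_0)u_{ss}+\varepsilon^3g_1u_{sx}-\varepsilon^2(1-\varepsilon^2g_2)u_{xx}+\varepsilon^{-1}F(\varepsilon u)=0.\tag{3}
$$

The $g_i$ are quadratic forms in $(p,q)$:

$$
g_0=e_0p^2+e_1pq+e_3q^2,\qquad g_1=e_2p^2+e_4pq+O(q^2),\qquad g_2=e_5p^2+O(q).
$$

Substitution of $\partial_t=\omega\partial_s-\varepsilon k\partial_x$ and $\partial_z=-k\partial_s+\varepsilon\omega\partial_x$ gives

$$
\begin{gathered}
e_0=\delta\omega^2k^2,\qquad e_{1,2}=-\omega k\big[\delta(\omega^2+k^2)\pm(\sigma-A)\big],\\
e_3=e_0+\sigma\omega^2-Ak^2,\qquad e_4=4e_0-B,\qquad e_5=e_0+A\omega^2-\sigma k^2 .
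\end{gathered}\tag{4}
$$

For a complex envelope $\psi$ we write

$$
\rho=|\psi|^2,\qquad j=\operatorname{Im}(\bar\psi\psi_x),\qquad N(\psi)=\psi_{xx}+2\rho\psi,\qquad \partial^{-1}=\int_{-\infty}^x .
$$

The NLS equation $i\psi_\tau+N(\psi)=0$ has phase-invariant conserved integrals [3, 13]

$$
I_n=\int|\partial_x^n\psi|^2dx+P_n(\psi),\qquad n\ge0.
$$

Here $P_n$ is a sum of integrals of monomials of degree $2r+2$ with $2n-2r$ derivatives, $1\le r\le n$. By the Gagliardo–Nirenberg inequality, $I_0$ and $I_n$ bound the $H^n$ norm. We shall need

$$
I_2=\int\big(|\psi_{xx}|^2-6\rho|\psi_x|^2-\rho_x^2+2\rho^3\big)dx.
$$

**Proposition 1.** *There is an integer $n_0$ with the following property. Let $m\ge8$, and let a solution of Eq. (3) satisfy $\|w\|_{H^{m+n_0}}\le M$ on some time interval. Put $\gamma_1=-\nu(e_1+e_2)/4$ and $\gamma_2=\nu e_2$. For small $\varepsilon$ there is a function*

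$$
\psi=e^{is}\big[w-i\varepsilon\gamma_1w_x+i\varepsilon\gamma_2w\,\partial^{-1}|w|^2\big]+O(\varepsilon^2),\tag{5}
$$

*bounded in $H^{m+4}$, such that*

$$
i\psi_\tau+N(\psi)+\varepsilon^2\frac{\delta\mathcal G}{\delta\bar\psi}=O(\varepsilon^3),\qquad \mathcal G=\tfrac14I_2+\Gamma\int j^2dx.\tag{6}
$$

*The remainders are bounded in $H^m$, with constants that depend on $M$ but not on the length of the interval.*

*Proof.* **Removal of the higher harmonics.** Solving Eq. (3) for $u_{ss}$ gives

$$
w_s=-iw+\varepsilon^2Y_2+\varepsilon^3Y_3+\varepsilon^4Y_4+O(\varepsilon^5),
$$

where the $Y_i$ are polynomials in $w,\bar w$ and their $x$-derivatives. Call the number of factors $w$ minus the number of factors $\bar w$ the charge of a monomial. A monomial of charge $c\ne1$ is removed by adding a multiple of it to $w$, since the divisor is the nonzero integer $c-1$.

We do this at the three orders shown. One further substitution, of charge one, makes the new variable equal to the first harmonic of $u/\sqrt\nu$. These are finitely many polynomial substitutions, so their remainders lose only a fixed number of derivatives. The coefficients of the resulting equation can therefore be found by harmonic balance from

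$$
u=\mathcal Ae^{-is}+\varepsilon^2h_3\mathcal A^3e^{-3is}+\text{c.c.}+\cdots .
$$

The third harmonic of Eq. (3) gives $h_3=(6e_0-1)/48$. The first harmonic gives

$$
\begin{aligned}
&i\mathcal A_\tau+\mathcal A_{xx}+g|\mathcal A|^2\mathcal A
+i\varepsilon\big[2e_2|\mathcal A|^2\mathcal A_x+(e_2-e_1)\mathcal A^2\bar{\mathcal A}_x\big]\\
&+\varepsilon^2\Big[-\tfrac14\mathcal A_{\tau\tau}+2ie_0|\mathcal A|^2\mathcal A_\tau+\big(h_3(\tfrac12-3e_0)-\tfrac\lambda{12}\big)|\mathcal A|^4\mathcal A\\
&\qquad+2e_3|\mathcal A_x|^2\mathcal A+(e_3-e_4)\mathcal A_x^2\bar{\mathcal A}-e_5\big(2|\mathcal A|^2\mathcal A_{xx}-\mathcal A^2\bar{\mathcal A}_{xx}\big)\Big]=O(\varepsilon^3).
\end{aligned}
$$

Put $\mathcal A=\sqrt\nu\,\psi$. We keep the name $\psi$ after each later substitution. Define

$$
(M_0,\dots,M_5)=\big(\psi_{xxxx},\ \rho\psi_{xx},\ \psi^2\bar\psi_{xx},\ |\psi_x|^2\psi,\ \psi_x^2\bar\psi,\ \rho^2\psi\big).
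$$

Eliminating the $\tau$-derivatives in the last bracket, we obtain

$$
i\psi_\tau+N+i\varepsilon\big(c_1\rho\psi_x+c_2\psi^2\bar\psi_x\big)+\varepsilon^2R=O(\varepsilon^3),
$$

where $c_1=2\nu e_2$, $c_2=\nu(e_2-e_1)$ and

$$
\begin{aligned}
R={}&\tfrac14M_0+2M_1+2M_3+M_4+M_5-\nu^2\Big[\frac{(6e_0-1)^2}{96}+\frac\lambda{12}\Big]M_5\\
&+\nu\big[-2e_0(M_1+2M_5)+e_3(2M_3+M_4)-e_4M_4-e_5(2M_1-M_2)\big].
\end{aligned}\tag{7}
$$

**Removal of the terms of order $\varepsilon$.** Apply to $\psi$ the second-order Taylor polynomial of $e^{-i\varepsilon\gamma_1\partial_x}$. In the nonlinear terms this replaces $\bar\psi$ by $\bar\psi-2i\varepsilon\gamma_1\bar\psi_x-2\varepsilon^2\gamma_1^2\bar\psi_{xx}$. Since $4\gamma_1=c_2-c_1$, the first-order term becomes $i\varepsilon c_1\rho_x\psi$. At this stage

$$
\partial_\tau\partial^{-1}\rho=-2j-\varepsilon c_1\rho^2+O(\varepsilon^2).
$$

Now multiply $\psi$ by the gauge factor $\exp(i\varepsilon\gamma_2\partial^{-1}\rho)$ of Ref. [14]. Since $\gamma_2=c_1/2$, this cancels the first-order term. The two substitutions change $R$ into

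$$
\tilde R=R+2\gamma_1c_1M_3+(2\gamma_1c_2-4\gamma_1^2)M_2-\tfrac14c_1^2M_5.\tag{8}
$$

**Reduction of the terms of order $\varepsilon^2$.** We use Kodama's transformations [15]. A substitution $\psi\mapsto\psi+\varepsilon^2\mathcal T(\psi)$ adds $-i\mathcal T'[iN]-N'[\mathcal T]$ to $\tilde R$, where primes denote real linearizations. The NLS identities

$$
\rho_\tau=-2j_x,\qquad j_\tau=\big(\tfrac12\rho_{xx}-2|\psi_x|^2+\rho^2\big)_x
$$

give the following table.

| $\mathcal T$ | term added |
|---|---|
| $\psi_{xx}$ | $8M_3+4M_4$ |
| $\rho\psi$ | $-2M_2-4M_3-2M_4-4M_5$ |
| $\psi_x\,\partial^{-1}\rho$ | $-2M_1-2M_3$ |
| $i\psi\,\partial^{-1}j$ | $M_2-M_4+M_5$ |

The nonlocal factors are primitives of integrable functions, so they are bounded and preserve the remainder estimates. We also have

$$
\frac{\delta I_2}{\delta\bar\psi}=M_0+8M_1+2M_2+4M_3+6M_4+6M_5,
$$

$$
\frac{\delta}{\delta\bar\psi}\int j^2dx=-\tfrac12M_1+\tfrac12M_2+M_3-M_4 .
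$$

Let $\ell$ be the linear form with the values $12,-1,-4,1,-2,2$ on $M_0,\dots,M_5$. The four entries of the table and $\delta I_2/\delta\bar\psi$ are linearly independent and are annihilated by $\ell$. They therefore span its kernel. On the gradient of $\int j^2dx$ the form $\ell$ equals $3/2$.

Hence $\tilde R$ can be brought to the form (6), with the coefficient $\frac23\ell(\tilde R)$ in front of $\int j^2dx$. By Eqs. (7), (8) and (4), and the identity $\nu(1+2e_0)=4$,

$$
\begin{aligned}
\ell(\tilde R)&=3-\nu^2\Big[\frac{(6e_0-1)^2}{48}+\frac\lambda6\Big]+2\nu(e_4-e_5-3e_0)+\tfrac12c_1c_2-c_2^2\\
&=\nu^2\Big[\frac{1-\lambda}6+e_0+e_1(e_2-e_1)+g(e_4-e_5-3e_0)\Big]=\nu^2\Lambda .
\end{aligned}
$$

Thus the coefficient is $\Gamma$. ∎

## III. Validity of the reduction for long times

Proposition 1 loses derivatives, so it does not bound the solution by itself. We close the estimates with a modified energy and a virial functional. The functional has the form used in Ref. [16], and its weight is built from the solution, as in interaction Morawetz estimates [17].

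Fix $n$ so large that $m=\lceil2n/3\rceil+3$ satisfies $8\le m\le n-n_0$.

**Proposition 2.** *For all $R_0,T>0$ there are $M,\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and $\|w(0)\|_{H^{n+1}}\le R_0$, then the solution of Eq. (3) exists for $0\le s\le2T\varepsilon^{-3}$ and satisfies $\|w(s)\|_{H^n}\le M$.*

*Proof.* Let $\mathcal N=\|(u,p,q)\|_{H^n}$. By the local theory of quasilinear wave equations [18], it suffices to bound $\mathcal N$ for smooth solutions, uniformly in small $\varepsilon$.

Assume $\mathcal N\le M_*$ on an initial part of the time interval. Equation (6) gives $dI_r(\psi)/d\tau=O(\varepsilon^2)$ for $r\le m$, and $\tau\le T/\varepsilon$. Hence, for small $\varepsilon$, the norm $\|w\|_{H^m}$ has a bound that depends on $R_0$ but not on $M_*$ or $T$. **All constants in the rest of this proof depend on the solution only through this lower norm.**

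We shall often estimate integrals of products of at least two derivatives of $u,p,q$, with smooth coefficients. Such an integral is $O(\mathcal N^2)$ if the total order is at most $2n+1$ and no factor has order above $n$. Indeed, the two highest factors go in $L^2$ and the others in $L^\infty$. If the total order is at most $2n$, integration by parts always gives this form.

Write Eq. (3) as $u_s=p$, $p_s=-u+\varepsilon^2G$, where

$$
G=u_{xx}+f_0+\varepsilon(\alpha q_x+\beta p_x)+e_1upq+e_3uq^2+\varepsilon^2f_1,\qquad f_0=\tfrac16u^3+e_0up^2 .
$$

The functions $\alpha,\beta,f_1$ are smooth in $(u,p,q,\varepsilon)$ and vanish at least to second order at $u=p=q=0$. Let $u_n,p_n,q_n$ denote the $n$-th $x$-derivatives. Then $q_n=\varepsilon\partial_xu_n$, $\partial_sq_n=\varepsilon\partial_xp_n$, and

$$
\partial_x^nG=\varepsilon^{-1}(1+\varepsilon^2\alpha)\partial_xq_n+\varepsilon\beta\,\partial_xp_n+\partial_x^nf_0+e_1up\,q_n+O_{L^2}(\varepsilon\mathcal N).\tag{9}
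$$

Put $\varrho=u^2+p^2$ and $\mathcal D=\int\varrho\,q_n^2\,dx$. We write $\approx$ for equality up to terms of the form

$$
\frac{d}{ds}O(\varepsilon^2\mathcal N^2)+O(\varepsilon^3\mathcal N^2+\varepsilon^2\mathcal D).
$$

If a smooth coefficient $\chi(u,p,q,\varepsilon)$ vanishes to second order, then $|\chi|+|\chi_s|\lesssim\varrho+\varepsilon$. Consequently

$$
\varepsilon^2\!\int\chi q_n^2\approx0,\qquad \varepsilon^2\!\int\chi_sq_n^2\approx0,\qquad \varepsilon^3\!\int\chi q_n\partial_xp_n=\frac{\varepsilon^2}2\int\chi\,\partial_s(q_n^2)\approx0.\tag{10}
$$

**The wave energy.** Let $E_0=\frac12\int[u_n^2+p_n^2+(1+\varepsilon^2\alpha)q_n^2]\,dx$. Equations (9) and (10) and integration by parts give

$$
\frac{dE_0}{ds}\approx\varepsilon^2\!\int p_n\partial_x^nf_0+\varepsilon^2e_1\!\int up\,p_nq_n .
$$

Since $up=\partial_s(u^2/2)$, the same two equations show that

$$
\varepsilon^2\!\int up\,p_nq_n\approx-\frac{\varepsilon^2}2\int u^2\big[\varepsilon p_n\partial_xp_n-\varepsilon u_n\partial_xu_n+\varepsilon^2q_n\partial_x^nG\big]\approx0 .
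$$

**The NLS correction.** We have $Y_2=i(u_{xx}+f_0)/(2\sqrt\nu)$. The difference $G-u_{xx}-f_0$ is $\varepsilon$ times an expression of order one in the derivatives of $u,p,q$. The functional $P_n$ is phase invariant and has order at most $2n-2$. Therefore

$$
\frac d{ds}\big[E_0+2\nu P_n(w)\big]\approx\varepsilon^2Z(w),\qquad Z=\int p_n\partial_x^nf_0\,dx+2\nu P_n'[Y_2].
$$

The functional $Z$ is the part of degree at least four of $2\nu I_n'[Y_2]$. The charge-one part of $Y_2$ is $\frac i2N(w)$, which conserves $I_n$. Thus $Z$ has no part of charge zero. Dividing its terms by their charges, we obtain a real functional $\mathcal J$ with $\mathcal J'[-iw]=-Z$. It has degree at least four and order at most $2n$.

Write $\mathcal J$ with no factor of order above $n$. Then $\frac d{ds}(\varepsilon^2\mathcal J)+\varepsilon^2Z$ is a sum of terms $\varepsilon^4\int\Theta\,\partial_x^rG\,dx$ with $r\le n$. Each $\Theta$ is a product of at least three derivatives of $u,p$, of total order at most $2n-r$.

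For $r<n$ such a term is $O(\varepsilon^3\mathcal N^2)$. For $r=n$, insert Eq. (9) and integrate its first two terms by parts once. The result is again $O(\varepsilon^3\mathcal N^2)$, unless $\Theta=\chi u_n$ or $\Theta=\chi p_n$. In these two cases the additional terms are those of Eq. (10), or have the form $\varepsilon^4\int\chi p_nq_n$ or $\varepsilon^5\int\chi p_n\partial_xp_n$. All of them are $\approx0$.

Collecting the total derivatives, we obtain a functional $E_1=E_0+2\nu P_n+O(\varepsilon^2\mathcal N^2)$ and a constant $L$ such that

$$
\frac{dE_1}{ds}\le L\big(\varepsilon^3\mathcal N^2+\varepsilon^2\mathcal D\big).\tag{11}
$$

**The virial correction.** Put $W=\partial^{-1}\varrho$ and

$$
\mathcal V=\varepsilon\int\big(Wq_n+\tfrac12\varepsilon\varrho u_n\big)p_n\,dx=O(\varepsilon\mathcal N^2).
$$

Since $\varrho_s=2\varepsilon^2pG$, both $W_s$ and $\varrho_s$ are $O(\varepsilon^2)$ in $L^\infty$. The operator $W\partial_x+\frac12\varrho$ is antisymmetric, so the rotation $\partial_su_n=p_n$, $\partial_sp_n=-u_n$ contributes nothing to $d\mathcal V/ds$. The term $u_{xx}$ of $G$ contributes

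$$
\varepsilon^4\!\int\big(W\partial_xu_n+\tfrac12\varrho u_n\big)\partial_x^2u_n=-\varepsilon^2\mathcal D+\frac{\varepsilon^4}4\int\varrho_{xx}u_n^2 .
$$

The other terms of Eq. (9) contribute $O(\varepsilon^3\mathcal N^2)$ after integration by parts, except for

$$
\varepsilon^4\!\int W\beta\,q_n\partial_xp_n=\frac d{ds}\,\frac{\varepsilon^3}2\int W\beta q_n^2+O(\varepsilon^3\mathcal N^2).
$$

Now set

$$
E=E_1+L\Big(\mathcal V-\frac{\varepsilon^3}2\int W\beta q_n^2\Big)+L_0 .
$$

The term $\mathcal D$ in Eq. (11) cancels. Moreover $|P_n|\lesssim\|w\|_{H^{n-1}}^2$. By interpolation, $E$ is comparable with $1+\mathcal N^2$ when the constant $L_0$ is large.

Thus $dE/ds\lesssim\varepsilon^3E$. Gronwall's inequality gives $\mathcal N\le L_1e^{L_1T}$, with $L_1$ independent of $M_*$. The choice $M_*=2L_1e^{L_1T}$ closes the continuity argument. ∎

## IV. The interaction potential of two breathers

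Let $\eta_1>\eta_2>0$, and put

$$
S=\eta_1+\eta_2,\qquad D=\eta_1-\eta_2,\qquad \Delta=SD,\qquad \theta_l=\eta_l(x-x_l).
$$

The NLS two-soliton at rest is [3, 4, 13]

$$
\Psi=\frac{2\Delta\,\big(\eta_1e^{i\varphi_1}\cosh\theta_2+\eta_2e^{i\varphi_2}\cosh\theta_1\big)}{D^2\cosh(\theta_1+\theta_2)+S^2\cosh(\theta_1-\theta_2)+4\eta_1\eta_2\cos\varphi},\tag{12}
$$

where $\varphi=\varphi_1-\varphi_2$ and $d\varphi_l/d\tau=\eta_l^2$. With $d=x_1-x_2$, we define

$$
K(d)=\frac1{2\pi}\int_0^{2\pi}\!\!\int j(\Psi)^2\,dx\,d\varphi .
$$

Write the denominator of Eq. (12) as $4\eta_1\eta_2(P+\cos\varphi)$, so that $P>1$. The standard identity $|\Psi|^2=\partial_x^2\log(P+\cos\varphi)$ and the relation $\rho_\tau=-2j_x$ give

$$
j=-\frac{\Delta P_x\sin\varphi}{2(P+\cos\varphi)^2}.
$$

The mean of $\sin^2\varphi/(P+\cos\varphi)$ is $P-\sqrt{P^2-1}$. Differentiating this three times in $P$, we find

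$$
K(d)=\frac{\Delta^2}8\int H(P)\,P_x^2\,dx,\qquad H(P)=\frac{P}{(P^2-1)^{5/2}}.\tag{13}
$$

**Proposition 3.** *The function $K$ is smooth, even and positive, and it tends to zero as $|d|\to\infty$. Moreover $K'(d)<0$ for every $d>0$, and $K''(0)<0$.*

*Proof.* Smoothness, evenness and positivity follow from Eq. (13). The function $P$ is strictly convex in $x$ and $|P_x|\le SP$. Hence

$$
K\le\frac{\Delta^2S}4\int_{\min P}^\infty PH(P)\,dP,
$$

which tends to zero because $\min P\to\infty$ as $|d|\to\infty$.

**A formula for the derivative.** Put $\xi=(\theta_1+\theta_2)/S$ and $\zeta=(\theta_1-\theta_2)/D$. Then $\xi-\zeta=y:=2\eta_1\eta_2d/\Delta$, and

$$
P=c_*\Big[\frac{\cosh S\xi}{S^2}+\frac{\cosh D\zeta}{D^2}\Big],\qquad P_x=c_*\big[a(\xi)+b(\zeta)\big],
$$

where

$$
c_*=\frac{\Delta^2}{4\eta_1\eta_2},\qquad a(\xi)=\frac{\sinh S\xi}S,\qquad b(\zeta)=\frac{\sinh D\zeta}D .
$$

Let $y>0$. Differentiate Eq. (13) in $y$ at fixed $\xi$, integrate by parts, and use $P$ as the variable on each side of its minimum. This gives

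$$
\frac{dK}{dy}=\frac{\Delta^2c_*^2}8\int H(P)(a'b-ab')\,d\xi=\frac{\Delta^2c_*}8\int_{\min P}^\infty H(P)\big[\Phi(\xi_1,\zeta_1)-\Phi(\xi_2,\zeta_2)\big]dP,\tag{14}
$$

where $\Phi=(a'b-ab')/(a+b)$. Here $(\xi_1,\zeta_1)$ is the right point on the level $P$, and $(\xi_2,\zeta_2)$ is the left point with both signs reversed. At both points $a+b>0$, and

$$
\xi_1-\zeta_1=\zeta_2-\xi_2=y .
$$

In particular $\xi_1>0$ and $\zeta_2>0$. We show that the bracket in Eq. (14) is negative on every level.

**Ordering of the two points.** For positive arguments $\Phi=\mathfrak n/\mathfrak d$, where

$$
\mathfrak n(\xi,\zeta)=S\coth S\xi-D\coth D\zeta,\qquad \mathfrak d(\xi,\zeta)=\frac1{a(\xi)}+\frac1{b(\zeta)} .
$$

The function $\mathfrak n$ decreases in $\xi$, increases in $\zeta$, and is positive on the diagonal. Hence $\Phi(\xi_2,\zeta_2)>0$ if $\xi_2>0$. If $\xi_2\le0$, the same inequality is clear from the definition of $\Phi$.

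We may therefore assume $\Phi(\xi_1,\zeta_1)>0$, which forces $\zeta_1>0$. Since $a>b$ on the positive axis, interchanging $\xi_1$ and $\zeta_1$ lowers $P$. Convexity along the line $\zeta-\xi=y$ then gives $\xi_2>\zeta_1$ and $\zeta_2>\xi_1$. The two points lie on the same level, so

$$
0<\zeta_1<\xi_2<\xi_1<\zeta_2 .
$$

We claim that

$$
\Phi(\xi_1,\zeta_1)<\Phi(\xi_1,\xi_2)<\Phi(\xi_2,\xi_1)<\Phi(\xi_2,\zeta_2).\tag{15}
$$

The outer inequalities hold because $\Phi$ increases in $\zeta$ wherever it is positive. After clearing denominators, the middle inequality becomes

$$
\int_{\xi_2}^{\xi_1}\Big[\mathfrak d(\xi_1,\xi_2)\Big(\frac1{a^2}+\frac1{b^2}\Big)-\mathfrak n(\xi_1,\xi_2)\Big(\frac{a'}{a^2}-\frac{b'}{b^2}\Big)\Big]dr>0,
$$

where $a$ and $b$ are now both evaluated at $r$. On this interval

$$
\mathfrak d(\xi_1,\xi_2)>\frac1b,\qquad 0<\mathfrak n(\xi_1,\xi_2)<\frac{a'}a-\frac{b'}b .
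$$

With $v=\sqrt{b/a}<1$, it therefore suffices to prove

$$
(v^2a'-b')(v^4a'-b')<1.\tag{16}
$$

**Proof of Eq. (16).** The function $f(r)=r^3\cosh r/\sinh^3r$ decreases for $r>0$. Indeed, this is equivalent to $3\sinh2r<2r(2+\cosh2r)$, which follows by comparing Taylor coefficients. The half-angle formulas give

$$
\frac{a'+1}{a^{3/2}}=\frac{2\sqrt{f(Sr/2)}}{r^{3/2}}<\frac{2\sqrt{f(Dr/2)}}{r^{3/2}}=\frac{b'+1}{b^{3/2}} .
$$

Hence $v^3a'<b'+1$. With $z_0=(1-v)b'>0$ we obtain

$$
0<v^2a'-b'<\frac{1+z_0}v,\qquad v^4a'-b'<v-z_0<v(1-z_0).
$$

If the second factor in Eq. (16) is positive, the product is less than $1-z_0^2$. Otherwise the product is nonpositive. This proves Eqs. (16) and (15), and so $K'(d)<0$.

**Nondegeneracy.** Fix a compact interval of levels above the minimum of $P$ at $y=0$. For small $y$, both points on these levels are close to a compact part of the positive diagonal. The first two gaps in Eq. (15) are then at least a constant times $\xi_2-\zeta_1$ and $\xi_1-\xi_2$, respectively. These lengths add up to $y$. The other levels contribute to Eq. (14) with the same sign, so $dK/dy\le-cy$ with $c>0$. Thus $K''(0)<0$. ∎

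## V. Two-breather molecule of the nonlinear wave equation

Fix $\eta_1>\eta_2>0$. Let $\Psi_0$ be the function (12) with arbitrary centres $x_l^0$ and arbitrary phases. On the spacelike line $s=0$ we prescribe

$$
w(0)=\Psi_0+i\varepsilon\big(\gamma_1\partial_x\Psi_0-\gamma_2\Psi_0\,\partial^{-1}|\Psi_0|^2\big)+\varepsilon h,\qquad \|h\|_{H^{n+1}}\le R_1.\tag{17}
$$

Since $h$ and $R_1$ are arbitrary, this covers all data within distance $O(\varepsilon)$ of $\Psi_0$. In the slow time $\vartheta=\varepsilon^3s/2$, let $X_1,X_2$ solve

$$
\eta_1X_1''=-\eta_2X_2''=\Gamma K'(X_1-X_2),\tag{18}
$$

$$
X_l(0)=x_l^0,\qquad \eta_lX_l'(0)=-2\operatorname{Im}\int\bar h\,\partial_{x_l}\Psi_0\,dx.
$$

For $h=0$ the two breathers are released at rest.

**Theorem.** *Let $g>0$. For all $R_1,T>0$ and all sufficiently small $\varepsilon$, the solution of Eq. (1) with the data (17) exists in the strip $0\le\vartheta\le T$. Uniformly in this strip,*

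$$
U=\frac{4\varepsilon\sqrt\nu\,\Delta\,\big[\eta_1\cosh\theta_2\cos(kz-\omega t+\varphi_1)+\eta_2\cosh\theta_1\cos(kz-\omega t+\varphi_2)\big]}{D^2\cosh(\theta_1+\theta_2)+S^2\cosh(\theta_1-\theta_2)+4\eta_1\eta_2\cos(\varphi_1-\varphi_2)}+O(\varepsilon^2),\tag{19}
$$

*where $\theta_l=\eta_l[\varepsilon(\omega z-kt)-X_l(\vartheta)]$ and the phases $\varphi_l(s)$ satisfy $d\varphi_l/ds=\frac12\varepsilon^2\eta_l^2+O(\varepsilon^3)$.*

*Put $d=X_1-X_2$ and $\mu=\eta_1\eta_2/(\eta_1+\eta_2)$.*

1. ***Binding.*** *If $\Lambda>0$, the breathers attract at every nonzero distance. The function $d(\vartheta)$ is periodic, or identically zero, exactly when $\frac12\mu\,d'(0)^2<\Gamma K(d(0))$. This holds at every initial separation for all sufficiently small $h$.*
2. ***Dissociation.*** *If $\Lambda<0$, the breathers repel at every nonzero distance. The only equilibrium is $d=0$, and it is a saddle. Off its stable curve, $|d|\to\infty$ as $\vartheta\to\infty$.*
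3. ***Neutral case.*** *If $\Lambda=0$, the centres $X_l$ move freely.*

*Proof.* We use the Bäcklund coordinates of the NLS equation, given by the soliton addition and removal maps of Ref. [19]; see also Ref. [13]. Only the case of two simple eigenvalues is needed. In an $H^4$ neighbourhood of any compact set of two-solitons (12) there are smooth coordinates

$$
\psi\longleftrightarrow\big(\psi^\flat;\ \hat\eta_l,\kappa_l,x_l,\varphi_l\big),\qquad l=1,2,
$$

with $\psi^\flat$ small in $H^4$. They have the following properties.

- The functions (12), with amplitudes $\hat\eta_l$, are the points where $\psi^\flat=0$ and $\kappa_l=0$.
- Under the NLS flow, $\psi^\flat$ solves the NLS equation and $\hat\eta_l,\kappa_l$ are constant, while $\dot x_l=2\kappa_l$ and $\dot\varphi_l=\hat\eta_l^2-\kappa_l^2$.
- The Hamiltonians $H_r$ of the NLS hierarchy, where $H_{2r}=I_r$, obey the trace formula
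$$
H_r(\psi)=H_r(\psi^\flat)+\frac2{r+1}\sum_l\operatorname{Im}(\kappa_l+i\hat\eta_l)^{r+1}.
$$
- At the functions (12), the flows of $H_1$ and $H_3$ change only the $x_l$, with speeds $1$ and $-\hat\eta_l^2$, respectively.

Let $\Pi_l=2\hat\eta_l\kappa_l$. At a function $\Psi$ of the form (12), the trace formula gives $dH_1=\sum d\Pi_l$ and $dH_3=-\sum\hat\eta_l^2\,d\Pi_l$. Since $\hat\eta_1\ne\hat\eta_2$, comparison with the two flows yields

$$
\frac{\delta\Pi_l}{\delta\bar\psi}(\Psi)=i\,\partial_{x_l}\Psi.\tag{20}
$$

By Propositions 1 and 2, the solution exists and Eq. (6) holds for $0\le\tau\le T/\varepsilon$. Equations (5) and (17) give $\psi(0)=\Psi_0+\varepsilon h+O(\varepsilon^2)$. By Eq. (20),

$$
\Pi_l(0)=\varepsilon\eta_lX_l'(0)+O(\varepsilon^2).
$$

We take the compact set of functions (12) with amplitudes $\eta_l$, all phases, and $|x_l|\le1+\max_{[0,T]}|X_l|$. While $\psi$ stays near this set, the perturbation in Eq. (6) changes the $\tau$-derivative of each coordinate by $O(\varepsilon^2)$.

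Near zero, $I_0+I_4$ is comparable with the squared $H^4$ norm. Its $\tau$-derivative along $\psi^\flat$ is $O(\varepsilon^2\|\psi^\flat\|_{H^4})$. Integration up to $\tau=T/\varepsilon$ therefore gives

$$
\|\psi^\flat\|_{H^4}+|\hat\eta_l-\eta_l|+|\kappa_l|=O(\varepsilon).\tag{21}
$$

Thus $\psi$ is within $O(\varepsilon)$, in $H^4$, of the function $\Psi$ with parameters $\eta_l,x_l,\varphi_l$. By Eqs. (6) and (20),

$$
\dot\Pi_l=\varepsilon^2\partial_{x_l}\mathcal G(\Psi)+O(\varepsilon^3),\qquad \dot x_l=\frac{\Pi_l}{\eta_l}+O(\varepsilon^2),\qquad \dot\varphi_l=\eta_l^2+O(\varepsilon).
$$

By the trace formula, $I_2(\Psi)$ does not depend on $x_l$. Hence

$$
\partial_{x_l}\mathcal G(\Psi)=\Gamma\,\partial_{x_l}K(x_1-x_2)+\Delta\,\partial_\varphi\chi_l(x_1-x_2,\varphi),
$$

where $\chi_l$ is smooth and periodic in $\varphi$. We have $\dot\varphi=\Delta+O(\varepsilon)$ and $\dot x_l=O(\varepsilon)$. So the variables $V_l=(\Pi_l-\varepsilon^2\chi_l)/(\varepsilon\eta_l)$ satisfy

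$$
\frac{dx_l}{d\vartheta}=V_l+O(\varepsilon),\qquad \eta_l\frac{dV_l}{d\vartheta}=\Gamma\,\partial_{x_l}K(x_1-x_2)+O(\varepsilon).
$$

Gronwall's inequality gives $x_l=X_l+O(\varepsilon)$. Together with Eq. (21), this shows that $\psi$ cannot leave the chosen neighbourhood before $\vartheta=T$. Equation (19) now follows from $U=2\varepsilon\sqrt\nu\operatorname{Re}w$ and Eq. (5).

Finally, Eq. (18) gives $\mu d''=\Gamma K'(d)$, with the conserved energy $\frac12\mu d'^2-\Gamma K(d)$. By Proposition 3, the potential $-\Gamma K$ vanishes at infinity. It is a single nondegenerate well for $\Gamma>0$ and a single nondegenerate barrier for $\Gamma<0$. Since $\Gamma$ has the sign of $\Lambda$, the three assertions follow. ∎

## VI. Conclusion

Equation (19) describes true solutions of Eq. (1) for all $A,B,\sigma$ and every focusing carrier. As in the molecule of Ref. [1], one component oscillates with a sum and the other with a difference of frequencies and wave numbers. To leading order, the offsets from the mean values are $\varepsilon^2\Delta\omega/4$ and $\varepsilon^2\Delta k/4$. The two components, however, have different envelopes and a variable separation.

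For $\Lambda>0$, small vibrations of the molecule have the rest-frame angular frequency $\frac12\varepsilon^3\sqrt{\Gamma|K''(0)|/\mu}$. Since $T$ is arbitrary, the theorem covers any prescribed number of vibrations. It makes no assertion about infinite times, or about the dispersionless case $\alpha_0=0$.

The criterion (2) is simple in the main special cases.

- **Sine-Gordon equation** ($A=B=\sigma=0$, $\lambda=1$). Here $\Lambda=0$, in agreement with the existence of exact two-breather solutions at every separation.
- **Cubic Klein–Gordon equation** ($A=B=\sigma=\lambda=0$). Here $\Lambda=1/6$, and the molecule is bound. Dropping the term $O(U^5)$ from $\sin U$ therefore changes the answer.
- **Lorentz-invariant Born–Infeld term** ($A=\sigma=B/2$, $\lambda=1$). Here $\Lambda=-3A/2$ at every velocity. The molecule is bound for $A<0$. It dissociates for $A>0$, which includes the dimensionless equation of Ref. [1].
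- **Standing molecule** ($k=0$, $\lambda=1$). Here $\Lambda=-(A+B)/2$, independently of $\sigma$.
- **Dependence on the carrier.** For $A=1$, $B=\sigma=0$ and $\lambda=1$ we have $\Lambda=\omega^2(3k^4-\frac12)$. The same medium splits molecules with $k^4<1/6$ and binds those with $k^4>1/6$.
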